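\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{\sc Theorem}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Definition}[Theorem]{\sc Definition}
\newtheorem{Remark}[Theorem]{\sc Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf On One-Way Steering of Gaussian States}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
H\"andchen et al.\ observed Gaussian states which can be steered in only
one direction, provided that the measurements are Gaussian. Wollmann et
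al.\ and Ji et al.\ found that non-Gaussian measurements can remove this
asymmetry. This left open whether any Gaussian state is one-way steerable
when all measurements are allowed. We show that such states exist.

We prove an approximation theorem for matrix coefficients of Weyl
operators on Fock space. From it we construct one measurement which
simulates every measurement on the output of an $m$-mode thermal loss
channel, when the loss is high and the noise is at most $c/\log^4(3m)$
below the entanglement breaking threshold.

For large $m$ this margin is enough for steering in the opposite
direction. Our examples are tensor powers of a two-mode squeezed vacuum
with Gaussian noise on one side. They are steerable, and they violate no
Bell inequality.
\end{abstract}

\section{Introduction}

H. M. Wiseman, S. J. Jones and A. C. Doherty \cite{WJD} defined steering
as the absence of a local hidden state model, a kind of model which goes
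back to Werner \cite{We}. The two parties enter the definition
differently, and they asked whether a state can be steerable in one
direction only. The first examples concerned Gaussian states and allowed
only Gaussian measurements. They were proposed by Midgley, Ferris and
Olsen \cite{MFO}, and the effect was observed by H\"andchen et al.\
\cite{Ha}. In finite dimensions the question was answered by Bowles et
al.\ \cite{BVQB} for projective measurements, and by Quintino et al.\
\cite{Qu} for all measurements.

For Gaussian states the restriction on the measurements matters. Ji, Lee,
Park and Nha \cite{JLPN} and Wollmann et al.\ \cite{Wo} showed that
non-Gaussian measurements can steer in a direction in which Gaussian ones
cannot. The paper \cite{Wo} closes by raising the problem of one-way
steering for Gaussian states under general measurements. Later Mehboudi,
Rezaeinia and Rahimi-Keshari \cite{MRR} proved that no pure loss channel
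of positive transmissivity makes all measurements compatible. So the
standard candidate, a two-mode squeezed vacuum with pure loss on one side,
is never an example.

The difficult part of the problem is to produce a model for all
measurements. The phase space criterion of \cite{RK} covers all
measurements on a thermal loss channel only when the channel breaks
entanglement. Finite dimensional models, such as Barrett's \cite{Ba},
are built for states with a large separable part. Shchukin and van Loock
\cite{SvL} have shown that an entangled Gaussian state has no separable
part at all.

We prove that Gaussian states which are one-way steerable for arbitrary
measurements exist (Theorem \ref{main}). The idea is to compare two
margins. Measure Gaussian noise so that it breaks entanglement at the
value $1$. On $m$ modes, noise which is below $1$ by a large multiple of
$(\log m)/m$ allows steering by a collective measurement. We show that
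high loss removes all steering as long as the noise is within
$c/\log^4(3m)$ of $1$. For large $m$ the two ranges overlap, and one
state can present the first channel in one direction and the second
channel in the other.

In Section \ref{approx} we approximate a matrix coefficient of the Weyl
operators by a member of a small set of linear functionals. The proof is
an induction on scales, with a Gaussian change of frame at each step. The
dependence on $m$ comes from an estimate for almost linear maps, of the
kind found by Enflo, Lindenstrauss and Pisier \cite{ELP} and by Kalton and
Peck \cite{KP}.

In Section \ref{constr} we turn the approximation into an exact positive
decomposition, and construct the joint measurement. In Section
\ref{oneway} we prove steering in the opposite direction and obtain the
examples. They have many modes, and we do not decide whether two modes
suffice.

The definitions we need are the following (see \cite{WJD}, \cite{HKRS}).
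A measurement is a countable family of positive operators $M_i$ with
sum $1$. Response functions are measurable functions $p_i\ge0$ with
sum $1$.

\begin{Definition}
A state $\rho$ on $H_A\otimes H_B$ is unsteerable from $A$ to $B$ if there
is a measure $\Sigma$, with values in the positive trace class operators
on $H_B$, such that every measurement $\{M_i\}$ on $H_A$ has response
functions with
$$\tr_A((M_i\otimes1)\rho)=\int p_i\,d\Sigma .$$
It is one-way steerable if it is unsteerable in exactly one direction.
\end{Definition}

\begin{Definition}
A channel $\Lambda$ is incompatibility breaking if there is a normalised
positive operator valued measure $G$ such that every measurement $\{M_i\}$
has response functions with $\Lambda^*(M_i)=\int p_i\,dG$.
\end{Definition}

\begin{Remark}
Allowing arbitrary outcome spaces changes nothing. Take response functions
for each finite partition of the outcome space, and pass to a weak$^*$
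limit along refinements. The limit is countably additive almost
everywhere, because its integral is countably additive.
\end{Remark}

For $x,y\in\C^m$ put $x\cdot y=\sum x_jy_j$, and let $dy$ be Lebesgue
measure divided by $\pi^m$. Following Bargmann \cite{Bar}, the Fock space
$H$ of $m$ modes consists of the entire functions with
$\|f\|^2=\int|f(y)|^2e^{-|y|^2}dy<\infty$. We write $[v]=|v\rangle\langle
v|$ and
$$W(z)f(y)=e^{z\cdot y-|z|^2/2}f(y-\bar z),\quad D_tf(y)=f(ty),\quad
\gamma_b(z)=b^{-m}e^{-|z|^2/b}.$$
The coherent vectors are $|z\rangle=W(z)1$. For a function $p$ put
$\widehat p=\int p(z)|z\rangle\langle z|\,dz$. Then $\widehat1=1$, and
$\tau_b=\widehat{\gamma_b}=(1+b)^{-m}D_{b/(1+b)}$ is a thermal state. The
noise and loss channels are given by
$$\cN_b(X)=\int\gamma_b(z)W(z)XW(z)^*dz,\qquad
\mathcal L_\eta(|z\rangle\langle z|)=|\sqrt\eta z\rangle\langle\sqrt\eta z|.$$

\begin{Definition}
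Let $\Psi_N$ be the state on $H\otimes H$ consisting of $m$ copies of the
two-mode squeezed vacuum with mean photon number $N>0$ in each mode. We
define the Gaussian state
$$\rho_{m,N,\nu}=(\mathrm{id}_A\otimes\cN_\nu)(\Psi_N).$$
\end{Definition}

\section{Approximation of Weyl coefficients}\label{approx}

Constants implied by $O(\cdot)$ are absolute. We use a small absolute
constant $A>0$, the number $a=A/400$, and a much smaller absolute constant
$\epsilon\in(0,a]$. Both $A$ and $\epsilon$ are fixed in the proof of
Proposition \ref{step}, and the implied constants do not depend on them.
Put
$$s=\epsilon/\log^2(3m),\qquad \sigma_0=\tfrac12+s .$$
Constants denoted by $C$ may depend on $m$. So may $R_0$, which is taken
large enough for all the estimates below.

We begin with three lemmas which control the dependence on $m$. The dyadic
estimate in the first is the one used in \cite{ELP} and \cite{KP}.

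\begin{Lemma}\label{quasi}
Let $k\le m$ and $\delta>0$. Suppose $\Omega:\C^m\to\C^k$ satisfies
$\Omega(tx)=t\Omega(x)$ for $t\in\C$, and
$$|\Omega(x+x')-\Omega(x)-\Omega(x')|\le\delta(|x|+|x'|).$$
Then there is a linear map $T$ with $|\Omega(x)-Tx|=O(\delta\log3m)|x|$.
\end{Lemma}

\pf Expanding in a basis shows that $\Omega$ is bounded on the unit ball.
Fix a fine finite net of complex lines, and replace $\Omega(x)$ by the
value of $\Omega$ at the projection of $x$ on the first nearest line. This
changes it by at most $3\delta|x|$. So we may assume that $\Omega$ is
Borel.

For unit vectors $x,y$, the condition $|y\cdot(\Omega(x)-Tx)|\le D$
defines a closed convex set of maps $T$, in a space of real dimension at
most $2m^2$. The sets given by coordinate vectors have compact
intersection. By Helly's theorem it is enough to satisfy any $2m^2+1$ of
the conditions. By the Hahn--Banach theorem this is possible if
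$|\sum y_i\cdot\Omega(x_i)|\le D$ for every family of at most $2m^2+1$
pairs with
$$\sum y_i\otimes x_i=0,\qquad \sum|x_i|^2=\sum|y_i|^2=1 .$$

Take independent standard complex Gaussian variables $\xi_i$. The vectors
$X=\sum\xi_ix_i$ and $Y=\sum\bar\xi_iy_i$ are uncorrelated, hence
independent. Therefore
$$\sum y_i\cdot\Omega(x_i)=\E\,Y\cdot\Delta,\qquad
\Delta=\sum\xi_i\Omega(x_i)-\Omega(X).$$
Halve the index set repeatedly, and write $X_I=\sum_{i\in I}\xi_ix_i$. Then
$\Delta$ is the sum of the terms
$\Omega(X_{I'})+\Omega(X_{I''})-\Omega(X_I)$, where $I',I''$ are the
halves of a block $I$. The terms of one generation are independent and
have mean zero, so their sum has second moment at most $2\delta^2$. There
are $O(\log3m)$ generations and $\E|Y|^2=1$. Thus $D=O(\delta\log3m)$
works. \qed

\begin{Lemma}\label{local}
Let $j\in\{1,2\}$ and let $Q$ be a function on the closed unit ball of
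$\C^m$. Suppose that on the unit ball of every subspace $Z$ of dimension
at most three, $Q$ is within $\delta$ of a homogeneous polynomial $Q_Z$ of
degree $j$. Then $Q$ is within $O(\delta\log^23m)$ of a homogeneous
polynomial of degree $j$ on $\C^m$.
\end{Lemma}

\pf For $j=1$ apply Lemma \ref{quasi} to $x\mapsto Q_{\C x}(x)$. For $j=2$
let $B_Z$ be the symmetric bilinear form of $Q_Z$, and put
$B(x,y)=B_{\mathrm{span}(x,y)}(x,y)$. This is homogeneous in each
variable. By polarisation, $|B(x,y)-B_Z(x,y)|\le2\delta|x||y|$ for
$x,y\in Z$. So $B(\cdot,y)$ and $B(y,\cdot)$ satisfy the hypothesis of
Lemma \ref{quasi} with constant $4\delta|y|$. We get vectors $\Omega(y)$,
which may be chosen homogeneous in $y$, with
$$|B(x,y)-\Omega(y)\cdot x|=O(\delta\log3m)|x||y| .$$
Now $\Omega$ satisfies the same hypothesis with constant
$O(\delta\log3m)$. If $T$ is its linear approximation, then $Tx\cdot x$ is
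the required polynomial. \qed

\begin{Lemma}\label{psh}
Let $u,v$ be plurisubharmonic near the ball $|x|\le1/2$ of $\C^m$. Suppose
that on this ball
$$u+v\le3s,\qquad u\le u(0)+4A,\qquad\mbox{and that}\quad
u(0)+v(0)\ge-2s .$$
Then there is a polynomial $P$ of degree at most two, with $P(0)=u(0)$ and
with linear and quadratic parts of norm $O(A)$, such that for $|x|\le1/16$
$$u(x)\le\re P(x)+O(\epsilon+A|x|^3),\qquad
v'(x)\le-\re P(x)+O(\epsilon+A|x|^3).$$
Here $v'$ is any plurisubharmonic function with $u+v'\le3s$ on the ball.
\end{Lemma}

\pf We may assume $u(0)=0$. Apply the sub-mean value inequality to $u$ and
to $v$ on an analytic disc in the ball with centre $0$. It shows that the
mean of $u$ on the boundary of the disc lies in $[0,5s]$.

Let $Z$ have an orthonormal basis $e_1,\dots,e_k$, $k\le3$, and put
$U(\zeta)=u(\frac14\sum\zeta_ie_i)$ on the closed unit polydisc. It is
integrable on the torus. Let $U_p$, $p\in\mathbb Z^k$, be its Fourier
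coefficients. If $p=0$, or if $p$ has entries of both signs, there are
positive integers $q_i$ with $p\cdot q=0$. The character $\zeta^p$ is then
constant on the boundaries of the discs $t\mapsto(t^{q_i}\zeta_i)$.
Averaging first over these boundaries gives $|U_p|\le5s$.

Put $\Phi(\zeta)=2\sum_{p\ge0,\,p\ne0}U_p\zeta^p$. Since $U$ is at most
its Poisson integral, we obtain $U\le\re\Phi+135s$ when all
$|\zeta_i|\le1/2$. Let $x=\frac14\sum\zeta_ie_i$ with $|x|\le1/8$. The
subharmonic function $u(tx)-\re\Phi(t\zeta)$ vanishes at $t=0$ and is at
most $135s$. So its $L^1$ norm on the unit circle is at most $270s$. With
$dt$ denoting normalised arc length, it follows that
$$Q_j(x)=2\int_{|t|=1}u(tx)\,\bar t^{\,j}dt$$
is within $540s$ of the part of $\Phi$ of degree $j$. By Lemma
\ref{local}, $Q_1$ and $Q_2$ are within $O(\epsilon)$ of homogeneous
polynomials $P_1$ and $P_2$ on the whole ball $|x|\le1/8$. Also
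$|Q_j(x)|\le2\int(4A-u(tx))\,dt\le8A$ for all $j\ge1$.

Put $P=P_1+P_2$. For $|x|=1/8$ let $h$ be the Poisson integral of
$t\mapsto u(tx)$. Then $h(t)=\re P(tx)+O(\epsilon+A|t|^3)$ for
$|t|\le1/2$. Since $u(tx)\le h(t)$ and $v'(tx)\le3s-h(t)$, the lemma
follows. \qed

For an entire function put $\|f\|_b=\sup|f(y)|e^{-b|y|^2}$. For
$\omega=(w,z)\in\C^{2m}$ define the complex Weyl operator and the bilinear
pairing by
$$V(\omega)f(y)=e^{z\cdot y+z\cdot w/2}f(y+w),\qquad
(g,f)=\int f(y)g(\bar y)e^{-|y|^2}dy .$$
The transpose of $V(w,z)$ is $V(z,w)$, and
$$V(\omega)V(\omega')=e^{(w\cdot z'-z\cdot w')/2}V(\omega+\omega').$$
The matrix coefficients to be studied are
$$F_{f,g}(\omega)=(g,V(\omega)f)
=e^{z\cdot w/2}\int f(w+x)g(z+\bar x)e^{-|x|^2}dx .$$
If $\|f\|_b$ and $\|g\|_b$ are finite for some $b\le1/10$, then
\begin{align}
|e^{-z\cdot w/2}F_{f,g}(\omega)|&\le2^m\|f\|_b\|g\|_b\,e^{2b|\omega|^2},
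\label{crude}\\
f(y)g(\bar y)&=\int e^{-(y+x)\cdot(\bar y-\bar x)/2}\,
F_{f,g}(y+x,\bar y-\bar x)\,e^{-|x|^2}dx,\label{invert}\\
(g,f)&=\int f(y)g(\bar y+\beta)\,e^{-y\cdot\beta-|y|^2}dy\qquad
(\beta\in\C^m).\label{shift}
\end{align}
The inequality follows from the integral formula for $F_{f,g}$. The
identities are Gaussian integrals when $f,g$ are exponentials. They extend
by continuity, because $f$ is a limit of combinations of exponentials in
$\|\cdot\|_{b'}$ for every $b'>b$.

The next lemma gives the change of frame.

\begin{Lemma}\label{frame}
Let $\alpha$ be a complex symmetric matrix with $\|\alpha\|\le1/10$. There
are a unitary $S$ on $\C^{2m}$ and linear maps $\Gamma,\Gamma'$ on the
polynomials such that
$$F_{\Gamma h,\Gamma'k}(\omega)=F_{f,g}(S\omega),\quad\mbox{where}\quad
f=e^{\alpha y\cdot y/2}h,\quad g=e^{-\bar\alpha y\cdot y/2}k .$$
For $b\le1/10$, both $\|\Gamma h\|_{2b}$ and $\|\Gamma'h\|_{2b}$ are at
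most $2^m\|h\|_b$.
\end{Lemma}

\pf For a unitary $U$ on $\C^m$, replacing $f,g$ by $f\circ U$,
$g\circ\bar U$ replaces $F_{f,g}(w,z)$ by $F_{f,g}(Uw,\bar Uz)$. By
Takagi's factorisation we may therefore take $\alpha$ diagonal and
nonnegative. We use tensor products of the following maps for one mode.
With $t=(1+\alpha^2)^{-1/2}$ and a standard real Gaussian variable $\xi$,
put
$$\Gamma h(y)=\sqrt t\;\E\,h(t(y+i\sqrt\alpha\,\xi)),\qquad
\Gamma'k(y)=\sqrt t\;\E\,k(t(y+\sqrt\alpha\,\xi)),$$
and $S(w,z)=t(w+\alpha z,\,z-\alpha w)$. For $h=e^{uy}$ and $k=e^{vy}$,
both sides of the identity equal
$$t\exp\Big(\frac{zw}2+t(uw+vz)+t^2\Big(uv+\frac\alpha2(v^2-u^2)\Big)\Big).$$
Differentiating in $u,v$ gives it for polynomials. The norm bound follows
from $\E\,e^{2b\alpha\xi^2}\le2$. \qed

Let $\cE$ be the space of entire functions with $\|g\|_A<\infty$. For
$f,g\in\cE$ and $R>0$ put
\begin{align*}
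\|F\|_*&=\sup_\omega|F(\omega)|e^{-\sigma_0|\omega|^2/2},\\
|g|_{f,R}&=\sup_{|\omega|\le2R}|F_{f,g}(\omega)|e^{-\sigma_0|\omega|^2/2}
+e^{-AR^2}\|g\|_A .
\end{align*}

\begin{Lemma}\label{diag}
If $R\ge R_0$, $\|f\|_A\le1$ and $|g|_{f,R}\le1$, then
$|f(y)g(\bar y)|\le e^{3sR^2}$ for $|y|\le R$.
\end{Lemma}

\pf In (\ref{invert}) the argument of $F_{f,g}$ has squared norm
$2|y|^2+2|x|^2$, and $\re\,(y+x)\cdot(\bar y-\bar x)=|y|^2-|x|^2$. So for
$|x|\le R$ the integrand has modulus at most
$e^{s(|y|^2+|x|^2)}\le e^{2sR^2}$. For $|x|\ge R$, (\ref{crude}) bounds it
by $2^me^{(9A-1)|x|^2}$. Integrating proves the lemma. \qed

We can now pass from one scale to a smaller one, with a bounded number of
choices and almost no loss.

\begin{Proposition}\label{step}
The constants $A$, $\epsilon$ and $\theta\in(0,1)$ can be chosen,
independently of $m$, so that the following holds. For each $R\ge R_0$
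there is a set of at most $C$ linear maps on $\cE$ such that, whenever
$\|f\|_A\le1$, some map $L$ in the set and some $f'$ with $\|f'\|_A\le1$
satisfy
$$|(g,f)-(Lg,f')|\le e^{-sR^2}|g|_{f,R},\qquad
|Lg|_{f',\theta R}\le(1+e^{-sR^2})|g|_{f,R}$$
for all $g\in\cE$.
\end{Proposition}

\pf Fix $f$, and call $g$ admissible if $|g|_{f,R}\le1$. If
$|(g,f)|\le e^{-sR^2}$ for all admissible $g$, take $L=0$ and $f'=0$.
Otherwise fix an admissible $g_0$ with $|(g_0,f)|>e^{-sR^2}$.

We first compare $f$ with a Gaussian. By Lemma \ref{diag} and the bounds
on $\|f\|_A$ and $\|g_0\|_A$, the region $|y|\ge3\sqrt sR$ contributes at
most $Ce^{-3sR^2/2}$ to the integral $(g_0,f)$. Hence there is $y_0$ with
$|y_0|\le3\sqrt sR$ and $|f(y_0)g_0(\bar y_0)|\ge e^{-2sR^2}$. Consider
$$u(x)=R^{-2}\log|f(y_0+Rx)|,\qquad
v(x)=R^{-2}\log|g_0(\bar y_0+R\bar x)| .$$
For $|x|\le1/2$ we have $u\le A$ and $v\le2A$, and so $u(0)\ge-3A$. Thus
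Lemma \ref{psh} applies, and each admissible $g$ supplies a function $v'$.
Returning to the variable $y$, we get
$P(y)=c_0+\beta\cdot y+\alpha y\cdot y/2$, with $c_0=O(AR^2)$ real,
$|\beta|=O(AR)$ and $\|\alpha\|=O(A)$, such that
\begin{equation}\label{jet}
\begin{aligned}
\log|f(y)|&\le\re P(y)+O(\epsilon R^2+A|y|^3/R),\\
\log|g(\bar y)|&\le-\re P(y)+O(\epsilon R^2+A|y|^3/R)
\end{aligned}
\end{equation}
for $|y|\le R/20$ and all admissible $g$.

Next we show that $\beta$ is small. Use (\ref{shift}) with $g_0$ and this
$\beta$. For $|y|\le R/40$, (\ref{jet}) bounds the logarithm of the
modulus of the integrand by
$$O(\epsilon R^2)-|\beta|^2+O(A)(|y|^2+|\beta|^2)+|y||\beta|-|y|^2 .$$
For $|y|\ge R/40$ we have $|\beta|=O(A)|y|$, and the bounds on $\|f\|_A$
and $\|g_0\|_A$ give $(O(A)-1)|y|^2$. If $A$ is small, both expressions
are at most $O(\epsilon R^2)-(|\beta|^2+|y|^2)/4$. Integrating, and using
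$|(g_0,f)|>e^{-sR^2}$, we get $|\beta|^2=O(\epsilon R^2)$.

Put $b=A/4$. Round $c_0$ to a multiple $c$ of $\epsilon R^2$. Replace
$\alpha$ by a symmetric matrix within $b/4$ of it, taken from a fixed
finite set. The number of possible pairs $(c,\alpha)$ is bounded
independently of $R$. Define
$$h(y)=e^{-c-\alpha y\cdot y/2}f(y),\qquad
k(y)=e^{c+\bar\alpha y\cdot y/2}g(y).$$
By (\ref{jet}) and $|\beta||y|\le b|y|^2/4+|\beta|^2/b$, there are an
absolute constant $\varrho\in(0,1/20)$, independent of $A$, and a number
$K=\exp O(\epsilon R^2/A)\ge1$, independent of $f$ and $g$, such that
$$|h(y)|,\ |k(y)|\le Ke^{b|y|^2}\qquad(|y|\le\varrho R)$$
for admissible $g$. Outside this ball we use the bounds on $\|f\|_A$ and
$\|g\|_A$. They give $\|h\|_B,\|k\|_B\le K$ for some $B=O(A)$ with
$B\ge A$. We fix $A$ so small that also $B+A+\|\alpha\|\le1/10$.

Let $h_1,k_1$ be the Taylor polynomials of $h,k$ of degree
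$J=\lfloor b\varrho^2R^2\rfloor$. By Cauchy's estimate on complex lines,
the homogeneous part of $h$ of degree $j$, for $1\le j\le J$, is at most
$$K(eb|y|^2/j)^{j/2}\le2^{-j}Ke^{2b|y|^2}.$$
So $\|h_1\|_{2b}\le2K$. For $|y|\le\varrho R/8$, Cauchy's estimate at
radius $\varrho R$ gives $|h-h_1|\le2Ke^{-b\varrho^2R^2}$. For larger $y$
we use $|h-h_1|\le3Ke^{B|y|^2}$. With $\theta^2=A\varrho^2/256$ these give
$$\|h-h_1\|_{B+A}\le3Ke^{-4\theta^2R^2},$$
and the same estimates hold for $k$. Put $f_1=e^{\alpha y\cdot y/2}h_1$ and
$g_1=e^{-\bar\alpha y\cdot y/2}k_1$. By (\ref{crude}),
\begin{equation}\label{error}
|F_{f,g}(\omega)-F_{f_1,g_1}(\omega)|\le9\cdot2^mK^2e^{-2\theta^2R^2}
\qquad(|\omega|\le2\theta R).
\end{equation}

Finally take the maps of Lemma \ref{frame} and set
$$f'=(2^{m+1}K)^{-1}\Gamma h_1,\qquad Lg=2^{m+1}K\,\Gamma'k_1 .$$
The map $L$ is linear and depends only on $c$, $\alpha$ and $R$. We have
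$\|f'\|_A\le1$ and $F_{f',Lg}=F_{f_1,g_1}\circ S$, and
$\|Lg\|_A\le4^{m+1}K^2$ for admissible $g$. Fix $\epsilon$ so small that
$K^2\le e^{A\theta^2R^2/2}$ and $\epsilon\le A\theta^2/4$. Then the right
side of (\ref{error}) and $e^{-A\theta^2R^2}\|Lg\|_A$ are each at most
$e^{-sR^2}/2$ for $R\ge R_0$. As $S$ is unitary, both inequalities of the
proposition follow. \qed

To start the induction we need a bound on $\|g\|_A$.

\begin{Lemma}\label{start}
If $0<\|f\|_a<\infty$ and $g\in\cE$, then
$$\|f\|_A\|g\|_A\le C\,(\|f\|_a/\|f\|_A)^3\,\|F_{f,g}\|_* .$$
\end{Lemma}

\pf Assume $\|f\|_A=1$, $\|f\|_a=e^T$ and $\|F_{f,g}\|_*\le1$. The
supremum defining $\|f\|_A$ is attained at a point $y_0$. There
$|f(y_0)|\ge1$ and $|y_0|^2\le2T/A$. Put
$$R_1^2=\max(R_0^2,\ 16|y_0|^2,\ A^{-1}\log^+\|g\|_A).$$
Given $y$, let $R=\max(R_1,8|y|)$, so that $|g|_{f,R}\le2$. In a complex
line through $y_0$ and $y$, take the disc with centre $y_0$ and radius
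$3R/4$. Let $h$ be the Poisson integral of $\log|f|$ on it. Then
$h\le T+aR^2$ and $h(y_0)\ge0$. Since $|y-y_0|\le3R/8$, Harnack's
inequality gives $h(y)\ge-2(T+aR^2)$. By Lemma \ref{diag} and the maximum
principle,
$$\log|g(\bar y)|\le1+3sR^2-h(y)\le1+2T+5aR_1^2+A|y|^2 .$$
So $\log\|g\|_A\le1+2T+AR_1^2/80$. By the definition of $R_1$ this implies
$\log\|g\|_A\le C+3T$. \qed

\begin{Theorem}\label{nets}
For each $\delta>0$ there is $q=q(m,\delta)$ with the following property.
For every $T\ge2$ there is a set of at most $T^q$ linear functionals on
$\cE$ such that, whenever $\|f\|_a\le e^T$ and $\|f\|_A\ge e^{-T}$, some
$\ell$ in the set satisfies
$$|(g,f)-\ell(g)|\le\delta\|F_{f,g}\|_*\qquad(g\in\cE).$$
\end{Theorem}

\pf It is enough to treat $e^{-T}f$, which we again call $f$. Then
$\|f\|_A\le1$, and Lemma \ref{start} gives
$|g|_{f,R}\le2\|F_{f,g}\|_*$ when $R^2=CT$. Apply Proposition \ref{step}
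at the radii $R,\theta R,\theta^2R,\dots$, stopping when the radius falls
below a constant $R_*\ge R_0$. The sum of the numbers $e^{-s\theta^{2j}R^2}$
over these steps tends to zero as $R_*\to\infty$, uniformly in $R$. So for
large $R_*$ we get a composite map $L_*$ and a function $f_*$ with
$\|f_*\|_A\le1$ and
$$|(g,f)-(L_*g,f_*)|\le\tfrac\delta2\|F_{f,g}\|_*,\qquad
\|L_*g\|_A\le3e^{AR_*^2}\|F_{f,g}\|_* .$$
There are at most $C\log T$ steps, and hence at most $T^C$ maps $L_*$. The
unit ball of $\|\cdot\|_A$ is compact for $\|\cdot\|_{1/10}$. By
(\ref{crude}) we may therefore replace $f_*$ by a member of a fixed finite
set, at the cost of a further $\frac\delta2\|F_{f,g}\|_*$. \qed

\section{The construction}\label{constr}

For a polynomial $g$ put $g^*(y)=\overline{g(\bar y)}$. We identify an
operator $X$ on $H$ with the quadratic form
$X(g)=\langle g^*,Xg^*\rangle$. Thus
$$[v](g)=|(g,v)|^2,\qquad \widehat p\,(g)=\int p(z)|g(z)|^2e^{-|z|^2}dz .$$
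Gaussian noise is related to the previous section by the following
identity.

\begin{Lemma}\label{noise}
Let $0<\kappa^2\le1/10$, $\sigma=\frac{1+\kappa^2}{2(1-\kappa^2)}$ and
$n=\frac{1-\kappa^4}{1+\kappa^4}$. There is $c_\kappa>0$ such that for all
$v\in H$ and all polynomials $g$,
$$\cN_n([v])(g)=c_\kappa\int|F_{D_\kappa v,D_\kappa g}(\omega)|^2
e^{-\sigma|\omega|^2}d\omega .$$
\end{Lemma}

\pf Polarise both sides, and evaluate them on the pairs
$(e^{\alpha\cdot y},e^{\beta\cdot y})$ and
$(e^{\alpha'\cdot y},e^{\beta'\cdot y})$. Each is a Gaussian integral,
equal to a constant times
$$\exp\Big(\frac{1-\kappa^4}2(\alpha\cdot\bar\alpha'+\beta\cdot\bar\beta')
+\frac{1+\kappa^4}2(\alpha\cdot\beta+\bar\alpha'\cdot\bar\beta')\Big).$$
The left side is a bounded form. By (\ref{crude}),
$F_{D_\kappa v,D_\kappa g}(\omega)$ is continuous in $v,g\in H$ for each
$\omega$. So the identity extends from the span of the exponentials. \qed

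From now on $\kappa^2=s/2$. Then $1/2<\sigma<\sigma_0$, $n\ge9/10$, and
\begin{equation}\label{margin}
1-n\ \ge\ \kappa^4=\frac{\epsilon^2}{4\log^4(3m)} .
\end{equation}
Let $\B$ be the unit ball of $\C^m$. We decompose the operators
$\cN_n([v])$ over one fixed family of vectors, keeping a multiple of
$\widehat{1_\B}$ in reserve.

\begin{Proposition}\label{decomp}
There are constants $p>0$ and $c_0\in(0,1/20]$, a $\sigma$-finite measure
$\mu$ and a measurable family $\psi_x\in H$ with
$\int[\psi_x]\,d\mu=\tau_6$, such that the following holds. Put
$$c(v)=c_0\|v\|^{p+2}\|D_9v\|^{-p},\qquad c(0)=0 .$$
Whenever $\|D_9v\|<\infty$, there is a function $e_v$ with
$$\cN_n([v])=c(v)\widehat{1_\B}+\int e_v(x)[\psi_x]\,d\mu,\qquad
0\le e_v\le C\|D_9v\|^2 .$$
It can be chosen jointly measurable in $v$ and $x$.
\end{Proposition}

\pf Assume $\|v\|=1$, and let $T\ge2$ be the least integer with
$\|D_3v\|\le e^T$. Put $f=D_\kappa v$ and
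$$\phi_g(\omega)=\sqrt{c_\kappa}\,F_{f,D_\kappa g}(\omega)
e^{-\sigma|\omega|^2/2},$$
so that $\cN_n([v])(g)=\int|\phi_g|^2$. For an entire function $F$ on
$\C^{2m}$ define
$$U_\omega F(x)=F(\omega+x)e^{-\sigma x\cdot\bar\omega-\sigma|\omega|^2/2}.$$
The mean value property of $U_\omega F$ gives
\begin{equation}\label{mean}
|\phi_g(\omega)|\le C\int_{|x|\le1}|\phi_g(\omega+x)|\,dx .
\end{equation}

We need a bound on $\phi_g$ which does not otherwise depend on $v$. Put
$t=\sqrt{3/2}$, and let $\sigma'<\sigma$ and $n'<1$ correspond to
$\kappa/t$ in Lemma \ref{noise}. By the Cauchy--Schwarz inequality,
$[D_tv]\le C\|D_3v\|^2\tau_{1/3}$. Hence
$$\cN_{n'}([D_tv])(D_tg)\le Ce^{2T}\tau_{4/3}(D_tg)\le Ce^{2T}\tau_6(g).$$
Now Lemma \ref{noise} and (\ref{mean}), both used with $\sigma'$, give
\begin{equation}\label{envelope}
|\phi_g(\omega)|\le Ce^Te^{-|\omega|}\,\tau_6(g)^{1/2}.
\end{equation}

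Next we apply Theorem \ref{nets} at each point $\omega=(w,z)$. Put
$$\omega_1=(w/2+\sigma\bar z,\ z/2-\sigma\bar w),\qquad
f_\omega=V(\omega_1)f .$$
The Weyl relations give $U_\omega F_{f,D_\kappa g}=F_{f_\omega,g_\omega}$.
Here $g_\omega$ is obtained from $D_\kappa g$ by applying the transpose of
$V(\omega-\omega_1)$ and multiplying by a scalar which depends only on
$\omega$. Since $|f(y)|\le e^{\kappa^2|y|^2/2}$ and $\kappa^2\le a/2$, we
have $\|f_\omega\|_a\le e^{C|\omega|^2}$. Since $\log\|D_tv\|$ is convex
in $\log t$, we have $\|f\|\ge e^{-CT}$. Writing $f=V(-\omega_1)f_\omega$,
we get
$$e^{-CT}\le\|f\|\le C\|f\|_{3A}\le Ce^{C|\omega|^2}\|f_\omega\|_A .$$
So $f_\omega$ satisfies the hypothesis of Theorem \ref{nets} with
parameter $\lceil C(T+|\omega|^2)\rceil$.

Fix $k(x)=c_1e^{-|x|}$, with $0<c_1\le1$ and
$\int k(x)e^{|x|/2}dx\le1/100$. By (\ref{mean}) and $\sigma<\sigma_0$,
\begin{equation}\label{star}
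\|F_{f_\omega,g_\omega}\|_*\le C\,(k*|\phi_g|)(\omega).
\end{equation}
Take $\delta$ small in Theorem \ref{nets}. We get sets
$\mathcal S_{T,\omega}$ of at most $C(T+|\omega|^2)^q$ linear functionals,
independent of $v$, and members $\chi_\omega\in\mathcal S_{T,\omega}$ with
\begin{equation}\label{close}
|\chi_\omega(g)-\phi_g(\omega)|\le(k*|\phi_g|)(\omega).
\end{equation}
By (\ref{envelope}),
\begin{equation}\label{size}
|\chi_\omega(g)|\le Ce^Te^{-|\omega|/2}\,\tau_6(g)^{1/2}.
\end{equation}
We discard the members of $\mathcal S_{T,\omega}$ which violate
(\ref{size}). Each remaining one is the pairing with a vector of $H$.

We now remove the error. By (\ref{close}) and the Hahn--Banach theorem,
$$\chi_\omega(g)=((1+K)\phi_g)(\omega),$$
where $K$ is an integral operator, independent of $g$, with
$|K(\omega,\omega')|\le k(\omega-\omega')$. By Lemma \ref{start} and
(\ref{star}) at $\omega=0$, for $z\in\B$ we have
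$$|g(z)|\le C\|D_\kappa g\|_A\le e^{CT}\int k|\phi_g| .$$
So $c_0$ and $p$ can be chosen such that
$c(v)^{1/2}|g(z)|\le\int k|\phi_g|$ on $\B$. Apply the Hahn--Banach
theorem again and integrate over $z$. We get
$c(v)\widehat{1_\B}(g)=\langle\phi_g,K_0\phi_g\rangle$, where $K_0$ has a
Hermitian kernel bounded by $k(\omega)k(\omega')\le k(\omega-\omega')$.

Write $\chi$ for the function $\omega\mapsto\chi_\omega(g)$, and put
$X=\cN_n([v])-c(v)\widehat{1_\B}$. Then
$$X(g)=\langle\chi,(1+M)\chi\rangle,\qquad
1+M=(1+K^*)^{-1}(1-K_0)(1+K)^{-1}.$$
The Neumann series gives $|M(\omega,\omega')|\le k_1(\omega-\omega')$,
where
$$k_1=\sum_{j\ge1}(2j+1)k^{*j},\qquad \int k_1(x)e^{|x|/2}dx\le1/20 .$$
With $I=\int k_1$, polarisation gives
$$X(g)=\iint\sum_{\zeta^4=1}\Big(\frac{k_1(\omega-\omega')}{8I}
+\frac{\re(\bar\zeta M(\omega,\omega'))}4\Big)\,
|\chi_\omega(g)+\zeta\chi_{\omega'}(g)|^2\,d\omega\,d\omega' .$$
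The coefficient in brackets lies between $0$ and $Ck_1(\omega-\omega')$.

For each $T$ consider all labels $x=(\omega,\omega',\zeta,\chi,\chi')$
with $\chi\in\mathcal S_{T,\omega}$ and $\chi'\in\mathcal S_{T,\omega'}$.
Give them the measure $\mu_T$ which is
$k_1(\omega-\omega')\,d\omega\,d\omega'$ times counting measure. Let
$\psi_x$ be the vector representing $\chi+\zeta\chi'$. By (\ref{size}) and
the exponential moment of $k_1$,
$$\int[\psi_x]\,d\mu_T\le CT^{2q}e^{2T}\tau_6\le Ce^{3T}\tau_6 .$$
Let $\mu$ be the disjoint sum of the measures $C^{-1}e^{-4T}\mu_T$. Then
$\int[\psi_x]\,d\mu\le\tau_6$, and we get equality by adding countably
many atoms. The decomposition of $X$ above has density at most
$Ce^{4T}\le C\|D_3v\|^4\le C\|D_9v\|^2$ with respect to $\mu$.

Every choice in this proof was made from a finite set or from a weak$^*$
compact metrisable set of kernels. It was subject to countably many closed
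conditions, measurable in the parameters. The Kuratowski--Ryll-Nardzewski
selection theorem makes these choices measurable. \qed

There is also a decomposition into coherent states. It is linear in $[v]$,
but it need not be positive.

\begin{Lemma}\label{signed}
Let $v=\sum v_j\,y^j/\sqrt{j!}$, summed over multi-indices, with
$\|D_9v\|<\infty$. Then $\cN_n([v])=\widehat{p_v}$, where
$p_v=\sum v_j\bar v_l\,p_{jl}$ is real and the functions $p_{jl}$ do not
depend on $v$. Moreover
$$|p_v|\le C\|D_9v\|^2\gamma_6,\qquad
\big|p_v-|v(0)|^2\gamma_n\big|\le C\|D_9v\|\,\|D_9(v-v(0))\|\,\gamma_6 .$$
\end{Lemma}

\pf The operator $\cN_n(|e^{\alpha\cdot y}\rangle\langle e^{\beta\cdot
y}|)$ equals $\widehat p$, where
$$p(z)=\gamma_n(z)\exp\big((\alpha\cdot\bar z+\bar\beta\cdot z)/n
-(1/n-1)\,\alpha\cdot\bar\beta\big).$$
This is immediate for $\alpha=\beta$ and follows in general by
analyticity. As $n\ge9/10$, we have
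$|p|\le Ce^{2|\alpha|^2+2|\beta|^2}\gamma_6$. Cauchy's estimate on the
torus $|\alpha_i|^2=j_i/4$, $|\beta_i|^2=l_i/4$ gives
$|p_{jl}|\le C4^{|j|+|l|}\gamma_6$. Finally $p_{00}=\gamma_n$ and
$\sum4^{|j|}|v_j|\le C\|D_9v\|$. \qed

We combine the two decompositions. As in Barrett's model \cite{Ba}, the
weight left unused on the hidden variables is shared out among the
outcomes. Here it is then subtracted from the coherent state part, so that
the channel is unchanged.

\begin{Theorem}\label{breaking}
There is an absolute constant $c>0$, and for each $m$ a number $\eta_m>0$,
such that the $m$-mode channel $\mathcal L_\eta\circ\cN_{n'}$ is
incompatibility breaking whenever
$$0<\eta\le\eta_m\qquad\mbox{and}\qquad n'\ge1-c/\log^4(3m).$$
\end{Theorem}

\pf Extra noise at the input preserves the property. So by (\ref{margin})
it is enough to treat $\Lambda=\mathcal L_\eta\circ\cN_n$. After refining
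a measurement we may assume $M_i=[\varphi_i]$. Put $\lambda=\sqrt\eta$ and
$$v_{i,u}=(1-\lambda^2)^{m/2}D_\lambda W(-\lambda u)\varphi_i\qquad
(u\in\C^m).$$
Taking expectations in coherent states shows that
$\mathcal L_\eta^*(M_i)=\int[W(u)v_{i,u}]\,du$. Hence
\begin{equation}\label{sectors}
\Lambda^*(M_i)=\int W(u)\,\cN_n([v_{i,u}])\,W(u)^*du,\qquad
\sum_i[v_{i,u}]=(1-\lambda^2)^mD_{\lambda^2}.
\end{equation}

Put $r=24(6p+10)$. We shall choose $\delta\in(0,1)$ small, and then
$\lambda<1/r$ small. The constants $C$ below depend on neither, nor on the
measurement. Call $(i,u)$ regular if $v=v_{i,u}$ satisfies
$$\|D_r(v-v(0))\|<\delta|v(0)| .$$
Put $Q_i(u)=|v_{i,u}(0)|^2$ for regular pairs, and $Q_i(u)=0$ otherwise.
For fixed $u$, (\ref{sectors}) gives
\begin{equation}\label{rare}
\sum_{i:\,(i,u)\ \mathrm{not\ regular}}\|D_rv_{i,u}\|^2
\le(1+\delta^{-2})\big((1-r^2\lambda^2)^{-m}-1\big),
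\end{equation}
which tends to zero with $\lambda$.

We first show that a regular pair gives a lower bound for the reserve at
every other point:
\begin{equation}\label{reserve}
c(v_{i,u+x})\ge C^{-1}Q_i(u)\,e^{-|x|^2/24}.
\end{equation}
Let $(i,u)$ be regular. Normalise $v=v_{i,u}$ by $v(0)=1$, and put
$v'=v_{i,u+x}$. Up to a phase,
$$v'(y)=e^{-\lambda^2x\cdot y-\lambda^2|x|^2/2}\,v(y+\bar x).$$
Regularity gives $|v(y)|\le2e^{|y|^2/2r^2}$, and so
$|v'(y)|\le2e^{2(|y|^2+|x|^2)/r^2}$. Also $|v'(-\bar x)|\ge1$. Thus
$$e^{-|x|^2/2t^2}\le\|D_tv'\|\le Ce^{2|x|^2/r^2}\qquad(0<t\le r/4).$$
Taking $t^2=r/4$, we get
$\|v'\|\ge\|D_tv'\|^2/\|D_{t^2}v'\|\ge C^{-1}e^{-5|x|^2/r}$. We also have
$\|D_9v'\|\le Ce^{|x|^2/r}$. By the choice of $r$, (\ref{reserve})
follows.

For $v=v_{i,u}$ we now write
\begin{equation}\label{split}
\cN_n([v])=\widehat{h_{i,u}}+\int e_{i,u}(x)[\psi_x]\,d\mu .
\end{equation}
For a regular pair take $h_{i,u}=p_v$ and $e_{i,u}=0$. Otherwise take
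$h_{i,u}=c(v)1_\B$ and $e_{i,u}=e_v$. In the regular case
$|v(0)|^2\gamma_n\ge c(v)1_\B$, because $c_0\le1/20$. So by Lemma
\ref{signed}, in both cases
\begin{equation}\label{lower}
h_{i,u}\ge c(v_{i,u})1_\B-C\delta Q_i(u)\gamma_6 .
\end{equation}
The unused weight, and its expression in coherent states, are
$$e_u=\delta-\sum_ie_{i,u},\qquad
d_u=\delta\gamma_6-\sum_i(p_{v_{i,u}}-h_{i,u}).$$
Indeed $\int e_u(x)[\psi_x]\,d\mu=\widehat{d_u}$. By (\ref{rare}), for
small $\lambda$ we have $e_u\ge0$, $|d_u|\le2\delta\gamma_6$ and
$\sum_iQ_i(u)\ge1/2$. Put $q_i(u)=Q_i(u)/\sum_jQ_j(u)$ and
$$e'_{i,u}=e_{i,u}+q_i(u)e_u,\qquad h'_{i,u}=h_{i,u}-q_i(u)d_u .$$
Then (\ref{split}) and (\ref{lower}) hold for $e'$ and $h'$, with a larger
$C$. Moreover $e'_{i,u}\ge0$ and
$$\sum_ie'_{i,u}=\delta,\qquad \sum_ih'_{i,u}=p_*-\delta\gamma_6,\qquad
\sum_i|h'_{i,u}|\le C\gamma_6 .$$
Here $p_*=\sum_ip_{v_{i,u}}$. By (\ref{sectors}) and Lemma \ref{signed} it
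does not depend on $u$, and it has integral $1$.

Define $P_i(z)=\int h'_{i,u}(z-u)\,du$. Then $\sum_iP_i=1-\delta$. Let
$S=\sup_uQ_i(u)e^{-|z-u|^2/12}$. By (\ref{reserve}),
$$\int_{|u-z|\le1}c(v_{i,u})\,du\ge C^{-1}S,\qquad\mbox{while}\qquad
\int Q_i(u)\gamma_6(z-u)\,du\le CS .$$
So (\ref{lower}) gives $P_i\ge0$ once $\delta$ is small enough. This fixes
$\delta$, and then the range of $\lambda$. By (\ref{sectors}) and
(\ref{split}),
$$\Lambda^*(M_i)=\int P_i(z)|z\rangle\langle z|\,dz
+\iint e'_{i,u}(x)\,[W(u)\psi_x]\,d\mu\,du .$$
Let $G$ be the disjoint sum of $(1-\delta)|z\rangle\langle z|\,dz$ and
$\delta[W(u)\psi_x]\,d\mu\,du$. It has total mass $1$ and does not depend
on the measurement. The response functions are $P_i/(1-\delta)$ on the
first part and $e'_{i,u}/\delta$ on the second. \qed

\section{One-way steering}\label{oneway}

For the opposite direction we measure in a random basis, as was done for
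isotropic states in \cite{WJD}. The use of tensor powers to pass this test
is known from the superactivation of steering (see \cite{HLL},
\cite{QBH}).

\begin{Proposition}\label{steer}
Suppose $1/2\le\nu<1$ and
\begin{equation}\label{many}
\nu^{-m}>2\,(1+m\log8m^2).
\end{equation}
Then $\rho_{m,N,\nu}$ is steerable from $B$ to $A$ for every $N>0$.
Finitely many projective measurements suffice.
\end{Proposition}

\pf Let $\Pi_1$ be the projection on the first $d_1=8m^2$ number states of
one mode. Put $\Pi=\Pi_1^{\otimes m}$ and $d=d_1^m$. For an orthonormal
basis $\{\varphi_i\}$ of the range of $\Pi$, let $B$ use the measurement
consisting of the $[\varphi_i]$ and $1-\Pi$. The conditional operators of
$A$ are $\tau_N^{1/2}\cN_\nu([\varphi_i])^T\tau_N^{1/2}$, where the
transpose is taken in the number basis.

Suppose that a model exists. Compress it by $\Pi$, conjugate by
$\tau_N^{-1/2}$ and transpose. We get a normalised positive operator
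valued measure $G$ on the range of $\Pi$, such that
$\Pi\cN_\nu([\varphi_i])\Pi=\int p_i\,dG$ with $\sum p_i\le1$. For a Haar
random basis and a unit vector $\psi$, the numbers
$|\langle\varphi_i,\psi\rangle|^2$ are uniformly distributed on the
simplex. Their maximum has mean $d^{-1}(1+\frac12+\dots+\frac1d)$. Since
$\tr G$ has total mass $d$,
\begin{equation}\label{test}
\E\sum_i\langle\varphi_i,\cN_\nu([\varphi_i])\varphi_i\rangle\le1+\log d .
\end{equation}

By Jensen's inequality and Parseval's identity for Weyl operators, the
left side is at least
$$\frac1d\int\gamma_\nu(z)|\tr\Pi W(z)|^2dz
=\nu^{-m}\Big(\frac{\tr\,\Pi_1\cN_{1/\nu}(\Pi_1)}{d_1}\Big)^m .$$
For one mode, the commutator of $\Pi_1$ with the generator of
$t\mapsto W(tz)$ has trace norm $2|z|\sqrt{d_1}$. Hence
$$d_1-\tr\,\Pi_1W(z)\Pi_1W(z)^*
\le\tfrac12\tr|\Pi_1-W(z)\Pi_1W(z)^*|\le|z|\sqrt{d_1}.$$
The mean of $|z|$ under $\gamma_{1/\nu}$ is at most $\sqrt2$. So the left
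side of (\ref{test}) is at least
$\nu^{-m}(1-\frac1{2m})^m\ge\nu^{-m}/2$, which contradicts (\ref{many}).
The violation is strict, and the unit sphere of the range of $\Pi$ is
compact. So Haar measure may be replaced by a finitely supported
approximation. \qed

\begin{Theorem}\label{main}
There are absolute constants $c'>0$ and $m_0$ such that the following
holds. Let $m\ge m_0$ and $\nu=1-c'/\log^4(3m)$. For all sufficiently
small $N>0$, the Gaussian state $\rho_{m,N,\nu}$ is steerable from $B$ to
$A$, and is unsteerable from $A$ to $B$ for arbitrary measurements.
\end{Theorem}

\pf Take $c'=\min(c,1)/2$, with $c$ from Theorem \ref{breaking}. Then
$\nu^{-m}\ge\exp(c'm/\log^43m)$, so (\ref{many}) holds for large $m$. By
Proposition \ref{steer} the state is steerable from $B$ to $A$.

For the other direction put $N'=N+\nu$ and
$$\eta=\frac{N(N+1)}{N'(N'+1)},\qquad n'=\frac{\nu N'}{N+1},\qquad
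\Lambda=\mathcal L_\eta\circ\cN_{n'} .$$
Then $\rho_{m,N,\nu}=(\Lambda\otimes\mathrm{id}_B)(\Psi_{N'})$. Indeed,
both sides are products of $m$ centred two-mode Gaussian states. In each
factor the mean photon numbers are $N=\eta(N'+n')$ and $N'$, the product
of the two annihilation operators has mean
$\sqrt{N(N+1)}=\sqrt{\eta N'(N'+1)}$, and the other independent normally
ordered second moments vanish.

We have $n'\ge\nu^2\ge1-c/\log^4(3m)$, and $\eta\to0$ as $N\to0$. So for
small $N$, Theorem \ref{breaking} provides a measure $G$ for $\Lambda$.
The conditional operators of $B$ are
$\tau_{N'}^{1/2}\Lambda^*(M_i)^T\tau_{N'}^{1/2}$. Therefore
$\Sigma=\tau_{N'}^{1/2}G^T\tau_{N'}^{1/2}$ is a model for all measurements
of $A$. \qed

\begin{Corollary}
There are steerable Gaussian states which violate no Bell inequality, for
any choice of local measurements.
\end{Corollary}

\pf Take the states of Theorem \ref{main}. Write
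$d\Sigma=\rho_x\,d\pi(x)$, where $\pi=\tr\Sigma$ is a probability measure
and the $\rho_x$ are states. For measurements $\{M_i\}$ of $A$ and
$\{M'_j\}$ of $B$, the joint probabilities are
$\int p_i(x)\tr(\rho_xM'_j)\,d\pi(x)$. This is a local hidden variable
model. \qed

\begin{Remark}
The measurements of $A$ may act jointly on all $m$ modes, as those of $B$
do. As usual in this problem, each party makes a single measurement, and
local filtering before it is not covered. We have not optimised the
constants, and the proof gives a very large $m_0$ and a very small $N$. It
does not settle whether a Gaussian state with one mode on each side can be
one-way steerable for arbitrary measurements.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Bar} V. Bargmann, On a Hilbert space of analytic functions and an
associated integral transform, Part I, Comm. Pure Appl. Math. 14 (1961),
187--214.

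\bibitem{Ba} J. Barrett, Nonsequential positive-operator-valued
measurements on entangled mixed states do not always violate a Bell
inequality, Phys. Rev. A 65 (2002), 042302.

\bibitem{BVQB} J. Bowles, T. V\'ertesi, M. T. Quintino and N. Brunner,
One-way Einstein-Podolsky-Rosen steering, Phys. Rev. Lett. 112 (2014),
200402.

\bibitem{ELP} P. Enflo, J. Lindenstrauss and G. Pisier, On the ``three
space problem'', Math. Scand. 36 (1975), 199--210.

\bibitem{Ha} V. H\"andchen et al., Observation of one-way
Einstein-Podolsky-Rosen steering, Nature Photonics 6 (2012), 596--599.

\bibitem{HKRS} T. Heinosaari, J. Kiukas, D. Reitzner and J. Schultz,
Incompatibility breaking quantum channels, J. Phys. A 48 (2015), 435301.

\bibitem{HLL} C.-Y. Hsieh, Y.-C. Liang and R.-K. Lee, Quantum
steerability: characterization, quantification, superactivation, and
unbounded amplification, Phys. Rev. A 94 (2016), 062120.

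\bibitem{JLPN} S.-W. Ji, J. Lee, J. Park and H. Nha, Quantum steering of
Gaussian states via non-Gaussian measurements, arXiv:1511.02649.

\bibitem{KP} N. J. Kalton and N. T. Peck, Twisted sums of sequence spaces
and the three space problem, Trans. Amer. Math. Soc. 255 (1979), 1--30.

\bibitem{MRR} M. Mehboudi, F. Rezaeinia and S. Rahimi-Keshari, Measurement
incompatibility under loss, arXiv:2411.05920.

\bibitem{MFO} S. L. W. Midgley, A. J. Ferris and M. K. Olsen, Asymmetric
Gaussian steering: when Alice and Bob disagree, Phys. Rev. A 81 (2010),
022101.

\bibitem{QBH} M. T. Quintino, N. Brunner and M. Huber, Superactivation of
quantum steering, Phys. Rev. A 94 (2016), 062123.

\bibitem{Qu} M. T. Quintino et al., Inequivalence of entanglement,
steering, and Bell nonlocality for general measurements, Phys. Rev. A 92
(2015), 032107.

\bibitem{RK} S. Rahimi-Keshari, M. Mehboudi, D. De Santis, D. Cavalcanti
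and A. Ac\'in, Verification of joint measurability using phase-space
quasiprobability distributions, arXiv:2012.06853.

\bibitem{SvL} E. Shchukin and P. van Loock, Separability rigidity of
Gaussian states under positive domination, arXiv:2609.36336.

\bibitem{We} R. F. Werner, Quantum states with Einstein-Podolsky-Rosen
correlations admitting a hidden-variable model, Phys. Rev. A 40 (1989),
4277--4281.

\bibitem{WJD} H. M. Wiseman, S. J. Jones and A. C. Doherty, Steering,
entanglement, nonlocality, and the Einstein-Podolsky-Rosen paradox, Phys.
Rev. Lett. 98 (2007), 140402.

\bibitem{Wo} S. Wollmann, N. Walk, A. J. Bennet, H. M. Wiseman and G. J.
Pryde, Observation of genuine one-way Einstein-Podolsky-Rosen steering,
Phys. Rev. Lett. 116 (2016), 160403; arXiv:1511.01231.

\end{thebibliography}

\end{document}
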